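# On the Global Stability of Bianchi's Fixed Point for Random Access with Backoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers $N$ saturated stations that share a channel through a backoff protocol of the IEEE 802.11 type. The standard analysis, due to Bianchi, treats the stations as independent. In steady state, this is justified if the fixed point of the mean-field equation attracts every trajectory. For binary exponential backoff with more than two stages, that property was known only under light contention. Cho, Le Boudec and Jiang conjectured that it holds whenever the attempt rates are nonincreasing in the backoff stage. We settle this conjecture. It is false in general: we construct nonincreasing rates for which almost no trajectory converges. It is true for decreasing convex rates, at every level of contention. This covers binary exponential backoff with a window cap, with a retry limit, or with unboundedly many stages. In the first two cases, we deduce that Bianchi's stationary predictions have error $O(1/N)$.

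## I. Introduction

Wireless local area networks resolve contention by backoff. A station whose packet collides lowers its attempt probability, and it restores that probability after a success. Bianchi [1] analyzed this mechanism by postulating that all attempts collide independently with a common probability, which then solves a scalar fixed point equation. This *decoupling hypothesis* underlies much of the performance analysis of IEEE 802.11. Kumar et al. [2] showed that the fixed point is unique when the attempt rates are nonincreasing.

Mean-field theory explains when the hypothesis is legitimate. As the number of stations grows, their empirical distribution follows a differential equation over finite time horizons [3]–[5]. For the stationary regime, uniqueness of the equilibrium is not enough, because the equation may oscillate [5], [6]. The known sufficient condition is *global stability*: every trajectory converges to the equilibrium.

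Global stability has been proved in three cases. Write $q_k/N$ for the attempt probability in stage $k$.

- Sharma, Ganesh and Key [4] treated protocols with two stages.
- Bordenave, McDonald and Proutière [3] treated unbounded binary exponential backoff with $q_0<\ln 2$.
- Cho, Le Boudec and Jiang [6] treated finitely many stages with all $q_k\le 1$.

We know of no later result that removes these restrictions. They are severe: if the first backoff lasts eight slots on average, $q_0\le1$ corresponds to at most eight stations. The authors of [6] conjectured that nonincreasing rates are always enough.

Our approach comes from the work of Kriouile, Assaad and Maatouk [7] on Whittle's index policy for the age of information. They describe a fluid model by the proportions of users that transmit, and show that each new proportion lies between earlier ones. The largest recent value therefore decreases, the smallest increases, and the two are forced to meet. We find quantities with the same averaging property for backoff. Our contributions are as follows.

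- We describe the network by its *tail flows*, the total attempt rates of the stations in stage $k$ or higher. Each tail flow is converted into the contention level at which it would be in equilibrium. For convex rates, each level moves toward a weighted average of the others. This gives global exponential stability with no bound on the rates (Theorem 1).
- We prove global stability for unboundedly many stages (Theorem 2), removing the condition $q_0<\ln2$ of [3].
- We show that the decoupling hypothesis holds in steady state with error $O(1/N)$ (Theorem 3).
- We disprove the conjecture of [6] in its general form (Theorem 4).

In the language of dynamical systems, we exhibit a cooperative system with a first integral, a structure known to produce convergence [8]. The new step is the choice of coordinates that reveals it.

Section II presents the model, and Section III introduces the tail flows. Section IV establishes global stability and its consequences. Section V checks our assumption on standard protocols and gives the counterexample. Section VI concludes, and the appendices contain the deferred proofs.

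## II. System Model and Problem Formulation

### A. System Model

Time is slotted, and each of $N$ stations always has a packet to send. Station $i$ is in a stage $s_i\in\{0,\dots,K\}$, where $K\ge1$. As in [3]–[6], a station in stage $k$ attempts in each slot with probability $q_k/N$, independently of the others. The rates $q_k>0$ are fixed, and $N\ge2\max_kq_k$.

A station that attempts alone succeeds and returns to stage $0$. If several stations attempt, they all collide. A colliding station in stage $k<K$ moves to stage $k+1$. A colliding station in stage $K$ stays there with probability $\theta\in[0,1]$; otherwise it drops its packet and returns to stage $0$. Thus $\theta=1$ is the rule of [1], and $\theta=0$ is the retry limit of [2], [6].

We use the convention
$$q_{K+1}=\theta q_K .$$

### B. Problem Formulation

Let $\Phi^N_k(n)$ be the fraction of stations in stage $k$ at slot $n$. For a probability vector $\phi$, put
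$$y_k=q_k\phi_k,\qquad x=\sum_k y_k,\qquad \gamma=\Gamma(x):=1-e^{-x}.$$
Here $x$ is the mean number of attempts per slot and $\gamma$ is the collision probability. With time measured in units of $N$ slots, the mean-field equation $\dot\phi=f(\phi)$ is
$$
\begin{aligned}
\dot\phi_0&=(1-\gamma)x+(1-\theta)\gamma y_K-y_0,\\
\dot\phi_k&=\gamma y_{k-1}-y_k,\qquad 1\le k<K,\\
\dot\phi_K&=\gamma y_{K-1}-(1-\theta\gamma)y_K .
\end{aligned}\tag{1}
$$
The solution $\phi(t)$ is the law of a Markov chain driven by $\gamma(t)$, so it remains a probability vector.

**Conjecture ([6], where $\theta=0$).** If $q_0\ge q_1\ge\dots\ge q_K$, every solution of (1) converges to the unique equilibrium.

## III. Tail Flows and the Fixed Point

### A. Tail Flows

Define
$$Y_k=\sum_{j\ge k}y_j,\qquad w_0=\frac1{q_0},\qquad w_k=\frac1{q_k}-\frac1{q_{k-1}}\quad(k\ge1).$$
Then $Y_0=x$, and conservation of mass reads
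$$\sum_k w_kY_k=\sum_k\phi_k=1.\tag{2}$$
Let $c_j=q_j-\gamma q_{j+1}$, and for $1\le j\le K$ let
$$d_j(\gamma)=c_{j-1}-c_j=(q_{j-1}-q_j)-\gamma(q_j-q_{j+1}).$$

**Lemma 1.** Along (1), we have $\dot Y_k=F_k(Y,\Gamma(Y_0))$, where
$$
\begin{aligned}
F_0(Y,\gamma)&=q_0\big[(1-\gamma)Y_0+(1-\theta)\gamma Y_K\big]-c_0Y_0+\sum_{j\ge1}d_j(\gamma)Y_j,\\
F_k(Y,\gamma)&=\gamma q_k(Y_{k-1}-Y_k)-c_kY_k+\sum_{j>k}d_j(\gamma)Y_j,\qquad k\ge1 .
\end{aligned}\tag{3}
$$
For $k\ge1$, the function $F_k$ is affine in $\gamma$ with slope $\sum_{j\ge k-1}q_{j+1}y_j\ge0$.

*Proof.* See Appendix A.

**Remark 1.** The obstacle at high contention is the success rate $(1-\gamma)x=xe^{-x}$, which decreases for $x>1$. In (3), this term appears only in the equation for $x$ itself. It therefore cannot spoil a comparison between different coordinates.

### B. Structural Results

Let $p_k(\gamma)=\gamma^k$ for $k<K$, and $p_K(\gamma)=\gamma^K/(1-\theta\gamma)$. For $\xi>0$, define
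$$h_k(\xi)=\xi\,\frac{\sum_{j\ge k}p_j(\Gamma(\xi))}{\sum_jp_j(\Gamma(\xi))},\qquad H(\xi)=\sum_kw_kh_k(\xi).$$
Thus $h(\xi)$ is the vector of tail flows of a population in equilibrium with attempt rate $\xi$, and $H(\xi)$ is the mass of that population.

**Lemma 2.** Each $h_k$ is a smooth bijection of $(0,\infty)$ with $h_k'>0$. Moreover, $h_0(\xi)=\xi$ and $F(h(\xi),\Gamma(\xi))=0$.

If the rates are nonincreasing, then $H$ is strictly increasing and (1) has exactly one equilibrium $\phi^*$. Its tail flows are $h(x^*)$, where $H(x^*)=1$.

*Proof.* See Appendix B.

The condition $H(x^*)=1$ is Bianchi's equation in the large-population scaling:
$$x^*=\frac{\sum_kp_k(\gamma^*)}{\sum_kp_k(\gamma^*)/q_k},\qquad \gamma^*=1-e^{-x^*}.$$

**Definition 1.** The *level* of stage $k$ is $\xi_k(t)=h_k^{-1}(Y_k(t))$. We write $M(t)=\max_k\xi_k(t)$ and $m(t)=\min_k\xi_k(t)$.

Note that $\xi_0=x$. The levels are well defined for $t>0$: the collision probability is bounded away from zero, so stage $K$ is reached with positive probability and $Y_k(t)\ge Y_K(t)>0$.

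## IV. Global Stability of the Fixed Point

### A. Finitely Many Stages

**Assumption 1.** The rates $q_0>q_1>\dots>q_K>0$ are convex:
$$q_{j-1}-q_j\ \ge\ q_j-q_{j+1},\qquad 1\le j\le K .$$

The assumption is unchanged when all rates are multiplied by a constant, so it places no limit on contention. For $\gamma\in[0,1)$, it gives
$$d_j(\gamma)\ge(1-\gamma)(q_{j-1}-q_j)>0.\tag{4}$$

The proof of stability has three steps.

- Each level moves toward a weighted average of the others (Proposition 1).
- The largest and smallest levels are therefore monotone, and their gap contracts (Proposition 2).
- Conservation of mass keeps $x^*$ between them, which identifies the limit (Theorem 1).

**Proposition 1.** Under Assumption 1, for every $t>0$ there are numbers $a_{kj}(t)\ge0$ such that
$$\dot\xi_k=\sum_{j\ne k}a_{kj}(t)\,(\xi_j-\xi_k).\tag{5}$$
For each compact interval $I\subset(0,\infty)$, there is $\eta>0$ with the following property. Whenever all levels lie in $I$, we can take $a_{kK}(t)\ge\eta$ for all $k<K$.

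*Proof.* See Appendix C.

**Proposition 2.** Under Assumption 1, $M$ is nonincreasing and $m$ is nondecreasing on $(0,\infty)$. There are a compact interval $I\subset(0,\infty)$ and $\eta>0$, both independent of $\phi(0)$, such that for $t\ge1$ all levels lie in $I$ and
$$M(t)-m(t)\le e^{-\eta(t-1)}\big(M(1)-m(1)\big).$$

*Proof.* See Appendix D.

**Theorem 1.** Under Assumption 1, there are $C,\eta>0$ such that every solution of (1) satisfies
$$|\phi(t)-\phi^*|\le Ce^{-\eta t}\,|\phi(0)-\phi^*|,\qquad t\ge0.$$

*Proof.* The weights $w_k$ are positive, so (2) gives $H(m(t))\le1\le H(M(t))$. Hence $m(t)\le x^*\le M(t)$. In particular, $x^*\in I$ and $|\xi_k(t)-x^*|\le M(t)-m(t)$.

Each $h_k$ is bi-Lipschitz on $I$, and $\phi\mapsto Y$ is an invertible linear map. For $t\ge1$, Proposition 2 therefore gives
$$|\phi(t)-\phi^*|\le C_1\big(M(t)-m(t)\big)\le C_2e^{-\eta(t-1)}|\phi(1)-\phi^*|.$$
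Since $f$ is Lipschitz, $|\phi(t)-\phi^*|\le C_3|\phi(0)-\phi^*|$ for $t\le1$. The two bounds prove the claim. ∎

### B. Unboundedly Many Stages

Now let $K=\infty$. The equation becomes $\dot\phi_0=(1-\gamma)x-y_0$ and $\dot\phi_k=\gamma y_{k-1}-y_k$ for $k\ge1$. In this case,
$$h_k(\xi)=\xi\,\Gamma(\xi)^k,\qquad H(\xi)=\sum_kw_kh_k(\xi)=\xi\,(1-\Gamma(\xi))\sum_k\frac{\Gamma(\xi)^k}{q_k}.$$

**Theorem 2.** Suppose that $(q_k)$ is strictly decreasing, convex and tends to $0$. Suppose also that $1<H(\xi_1)<\infty$ for some $\xi_1$. Then there is a unique equilibrium $\phi^*$, and $\phi(t)\to\phi^*$ in $\ell^1$ from every initial probability vector.

*Proof.* See Appendix E.

### C. Validity of the Decoupling Hypothesis

We return to finite $K$ and to the system of $N$ stations.

**Theorem 3.** Under Assumption 1, the system has a unique stationary law. Under this law, as $N\to\infty$:

1. $\mathbb E|\Phi^N-\phi^*|^2=O(1/N)$.
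2. For every fixed $r$, $\Pr(s_1=k_1,\dots,s_r=k_r)=\prod_{i\le r}\phi^*_{k_i}+O(1/N)$.
3. A slot is idle with probability $e^{-x^*}+O(1/N)$ and successful with probability $x^*e^{-x^*}+O(1/N)$. The long-run fraction of attempts that collide is $\gamma^*+O(1/N)$.

*Proof.* See Appendix F.

The passage from exponential stability to errors of order $1/N$ follows the principle developed by Ying [9] and Gast [10]. We give a direct proof for this discrete-time model.

## V. Scope of the Convexity Assumption

### A. Verification of Assumption 1

For exponential backoff, $q_k=q_0r^{-k}$ with $r>1$, convexity is automatic for $j<K$. At $j=K$, it reduces to $r\ge2-\theta$. Binary backoff therefore satisfies Assumption 1 for every $q_0$, $K$ and $\theta$.

When $K=\infty$, we have $H(\xi)=\xi(1-\gamma)/(q_0(1-r\gamma))$ for $\gamma=\Gamma(\xi)<1/r$. This tends to infinity as $\gamma\uparrow1/r$, so Theorem 2 applies. For polynomial backoff with $K=\infty$, $H$ is finite everywhere and $H(\xi)\ge\xi/q_0$, so Theorem 2 applies again.

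| Protocol | Rates | Last stage | Theorems |
|---|---|---|---|
| Binary, capped window [1] | $q_02^{-k}$ | $\theta=1$ | 1, 3 |
| Binary, retry limit [2], [6] | $q_02^{-k}$ | $\theta=0$ | 1, 3 |
| Exponential, unbounded [3] | $q_0r^{-k}$, $r>1$ | $K=\infty$ | 2 |
| Polynomial, capped window | $q_0(k+1)^{-a}$, $a>0$ | $\theta=1$ | 1, 3 |
| Polynomial, unbounded | $q_0(k+1)^{-a}$, $a>0$ | $K=\infty$ | 2 |

The second row, with $K=6$, models seven attempts with windows $16,32,\dots,1024$, as in 802.11a/g.

### B. Monotonicity Alone Is Not Sufficient

**Theorem 4.** Let $\theta=0$, and define
$$g=1-\frac1K,\qquad q=\frac{\ln K}{1-g^{K+1}},\qquad q_0=\dots=q_{K-1}=q,\qquad q_K=\frac qK .$$
For all sufficiently large $K$, the unique equilibrium of (1) has an eigenvalue with positive real part. For Lebesgue-almost every initial probability vector, $\phi(t)$ has no limit. The conjecture of [6] is therefore false.

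*Proof.* See Appendix G.

The long run of equal rates acts as an almost deterministic delay. The gain of the feedback around this delay grows like $\ln K$, so it eventually destabilizes the equilibrium. Eigenvalues depend continuously on the rates, so strictly decreasing counterexamples exist as well.

## VI. Conclusion

We have settled the conjecture that nonincreasing attempt rates make Bianchi's fixed point globally stable. It fails in general. It holds for decreasing convex rates, including binary exponential backoff at every level of contention. The proof carries the averaging argument of [7] over to the levels of the tail flows.

Several cases remain outside our results. Assumption 1 excludes a fixed number, two or more, of attempts at the largest window followed by a drop, as in the 802.11b defaults. We also do not treat uniformly distributed backoff counters or several classes of stations. Theorems 2 and 4 concern the mean-field equation only, and make no claim about the stationary law of the finite system.

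## Appendix A: Proof of Lemma 1

Multiply the equation for $\phi_j$ by $q_j$ and sum over $j\ge k$. For $k\ge1$, the convention $q_{K+1}=\theta q_K$ gives
$$\dot Y_k=\gamma q_ky_{k-1}-\sum_{j\ge k}(q_j-\gamma q_{j+1})y_j .$$
This displays the slope in $\gamma$. For $k=0$, the first term is replaced by $q_0[(1-\gamma)x+(1-\theta)\gamma y_K]$.

Since $y_j=Y_j-Y_{j+1}$ with $Y_{K+1}=0$, summation by parts gives
$$\sum_{j\ge k}c_jy_j=c_kY_k-\sum_{j>k}d_jY_j .$$
This proves (3). ∎

## Appendix B: Proof of Lemma 2

Write $h_k(\xi)=\xi\,\pi_k(\Gamma(\xi))$. Then $\pi_0=1$, and for $k\ge1$,
$$\frac{\pi_k(\gamma)}{1-\pi_k(\gamma)}=\frac{\sum_{j\ge k}\gamma^{-k}p_j(\gamma)}{\sum_{j<k}\gamma^{j-k}} .$$
The numerator is nondecreasing in $\gamma$ and the denominator is decreasing. Hence $\pi_k$ is increasing, and $h_k'(\xi)\ge\pi_k(\Gamma(\xi))>0$. Also $h_k(\xi)\le\xi$ for all $\xi$, and $h_k(\xi)\ge\xi\pi_k(\Gamma(1))$ for $\xi\ge1$. So $h_k$ is a bijection of $(0,\infty)$.

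The right-hand sides of (1) for $k\ge1$ vanish exactly when $y_k=y_0p_k(\gamma)$ for all $k$, that is, when $Y=h(x)$. The remaining right-hand side then vanishes too, because they sum to zero for any nonnegative $y$, normalized or not. This proves $F(h(\xi),\Gamma(\xi))=0$.

By (2), the equilibria of unit mass correspond to the roots of $H=1$. For nonincreasing rates, $w_k\ge0$ and $w_0>0$. Thus $H$ increases strictly from $0$ to $\infty$, and the root is unique. ∎

## Appendix C: Proof of Proposition 1

Fix $t>0$ and $k$. We compare the current state with the equilibrium at level $\xi_k$. Set
$$\hat Y=h(\xi_k),\qquad \hat\gamma=\Gamma(\xi_k),\qquad \gamma=\Gamma(\xi_0),$$
and let $\hat y_j=\hat Y_j-\hat Y_{j+1}\ge0$. Then $\hat Y_k=Y_k$ and $F_k(\hat Y,\hat\gamma)=0$.

For $k\ge1$, write
$$\dot Y_k=\big[F_k(Y,\gamma)-F_k(\hat Y,\gamma)\big]+\big[F_k(\hat Y,\gamma)-F_k(\hat Y,\hat\gamma)\big].$$
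By Lemma 1,
$$h_k'(\xi_k)\dot\xi_k=\gamma q_k(Y_{k-1}-\hat Y_{k-1})+\sum_{j>k}d_j(\gamma)(Y_j-\hat Y_j)+(\gamma-\hat\gamma)\sum_{j\ge k-1}q_{j+1}\hat y_j .$$
For $k=0$, we have $\hat\gamma=\gamma$, so
$$\dot\xi_0=q_0(1-\theta)\gamma\,(Y_K-\hat Y_K)+\sum_{j\ge1}d_j(\gamma)(Y_j-\hat Y_j).$$

By the mean value theorem, $Y_j-\hat Y_j=h_j(\xi_j)-h_j(\xi_k)$ is a positive multiple of $\xi_j-\xi_k$. Likewise, $\gamma-\hat\gamma$ is a positive multiple of $\xi_0-\xi_k$. All the coefficients are nonnegative by (4). Dividing by $h_k'(\xi_k)$ gives (5).

Now suppose that all levels lie in $I$. Since $x\le q_0$, we have $1-\gamma\ge e^{-q_0}$. For $k<K$, the term containing $d_K$ gives
$$a_{kK}\ \ge\ \eta:=e^{-q_0}(q_{K-1}-q_K)\,\frac{\min_Ih_K'}{\max_j\max_Ih_j'}>0 .\qquad∎$$

## Appendix D: Proof of Proposition 2

The functions $M$ and $m$ are locally Lipschitz on $(0,\infty)$. The right derivative of $M$ is the largest $\dot\xi_k$ among the indices attaining the maximum. By (5), it is nonpositive. Similarly, the right derivative of $m$ is nonnegative.

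The quantity $Y_K(1)$ is a positive continuous function of $\phi(0)$ on the compact simplex. Hence $c\le Y_k(1)\le q_0$ for all $k$, with $c>0$ independent of $\phi(0)$. The levels at time $1$ therefore lie in a fixed compact interval $I\subset(0,\infty)$. By monotonicity of $M$ and $m$, they stay there.

Let $t\ge1$. If $\xi_k=M$, Proposition 1 gives
$$\dot\xi_k\le-\eta(M-\xi_K).$$
This also holds for $k=K$, where the right-hand side is zero. If $\xi_k=m$, we get in the same way
$$\dot\xi_k\ge\eta(\xi_K-m).$$
The right derivative of $M-m$ is thus at most $-\eta(M-m)$. Integration completes the proof. ∎

## Appendix E: Proof of Theorem 2

The vector field is locally Lipschitz on $\ell^1$. The solution is the law of a Markov chain with bounded rates, so it exists globally and remains a probability vector.

The function $H$ is continuous on $[0,\xi_1]$ and strictly increasing wherever it is finite. As in Lemma 2, there is a unique equilibrium, with attempt rate $x^*<\xi_1$.

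We have $Y_j\le q_j\to0$, and $0<d_j(\gamma)\le q_{j-1}-q_j$ for $\gamma<1$. Lemma 1 therefore remains valid, without the term involving $\theta$, and its series converge uniformly.

The largest level may no longer be attained, so we work with upper limits. Put
$$\bar Y_k=\limsup_{t\to\infty}Y_k(t),\qquad \bar\gamma=\Gamma(\bar Y_0).$$
The sequence $\bar Y$ is nonincreasing and tends to zero.

**Step 1: $F_k(\bar Y,\bar\gamma)\ge0$ for all $k$.** We use the fluctuation lemma [11]: a bounded differentiable function approaches its upper limit along some sequence $t_n\to\infty$ on which its derivative tends to zero.

Apply this to $Y_k$, and pass to a subsequence on which $Y(t_n)\to Z$ coordinatewise. Then
$$Z\le\bar Y,\qquad Z_k=\bar Y_k,\qquad F_k(Z,\Gamma(Z_0))=0 .$$
For $k\ge1$, the function $F_k$ is nondecreasing in $\gamma$ and in each $Y_j$ with $j\ne k$. Hence
$$F_k(\bar Y,\bar\gamma)\ge F_k(\bar Y,\Gamma(Z_0))\ge F_k(Z,\Gamma(Z_0))=0 .$$
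For $k=0$, we have $\Gamma(Z_0)=\bar\gamma$, so
$$F_0(\bar Y,\bar\gamma)=\sum_{j\ge1}d_j(\bar\gamma)(\bar Y_j-Z_j)\ge0.\tag{6}$$

**Step 2: all these inequalities are equalities.** Let $\bar y_j=\bar Y_j-\bar Y_{j+1}$, and define
$$b_0=(1-\bar\gamma)\bar Y_0-\bar y_0,\qquad b_j=\bar\gamma\bar y_{j-1}-\bar y_j\quad(j\ge1).$$
The series $\sum_jb_j$ converges absolutely to $0$. By the computation in Appendix A, $F_k(\bar Y,\bar\gamma)=\sum_{j\ge k}q_jb_j$. Since $\sum_{k\le n}w_k=1/q_n$,
$$\sum_{k\le n}w_kF_k(\bar Y,\bar\gamma)=\sum_{j\le n}b_j+\sum_{j>n}\frac{q_j}{q_n}b_j\longrightarrow0\qquad(n\to\infty).$$
The terms on the left are nonnegative, so they all vanish. Hence $b_j=0$ for every $j$, which means that $\bar Y=h(\bar Y_0)$.

**Step 3: $\limsup x(t)\le x^*$.** Equality in (6) forces $Z=\bar Y$ for the sequence $t_n$ chosen for $k=0$. Fatou's lemma and (2) give
$$H(\bar Y_0)=\sum_kw_kZ_k\le1 .$$
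Therefore $\bar Y_0\le x^*$.

**Step 4: convergence.** We finish with a stochastic comparison of the kind used in [3]. Fix $\xi\in(x^*,\xi_1]$ and put $\gamma'=\Gamma(\xi)$. From some time on, $\gamma(t)\le\gamma'$.

Let $X$ be the chain with law $\phi(t)$. Let $X'$ start from the same state at that time and use the constant collision probability $\gamma'$. We couple them so that $X\le X'$.

- When $X=X'$, they attempt together, and $X'$ collides whenever $X$ does.
- When $X<X'$, the reset rate $(1-\gamma')q_{X'}$ is at most $(1-\gamma)q_X$. We let $X$ reset whenever $X'$ does. All other jumps occur separately, and they preserve the order.

The chain $X'$ is irreducible, and it converges to its invariant law
$$\phi^\xi_k=\frac{\xi(1-\gamma')\gamma'^k}{q_kH(\xi)} .$$
Since $q$ is decreasing,
$$\liminf x(t)\ge\sum_kq_k\phi_k^\xi=\frac{\xi}{H(\xi)} .$$
Letting $\xi\downarrow x^*$ and using Step 3, we obtain $x(t)\to x^*$.

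The same coupling now bounds $X$ from both sides, using values of $\xi$ slightly below and slightly above $x^*$. Each tail probability of $\phi(t)$ therefore converges to that of $\phi^*$. Scheffé's lemma gives convergence in $\ell^1$. ∎

## Appendix F: Proof of Theorem 3

From any configuration, the stations can succeed one after another, which leads to the all-zero configuration. The stationary law is therefore unique. By symmetry, it is exchangeable.

**One slot.** Given $\Phi^N(n)=\phi$, an attempt by station $i$ succeeds with probability
$$\prod_{j\ne i}(1-q_{s_j}/N)=e^{-x}+O(1/N),$$
uniformly in the configuration. The mean number of attempts from stage $k$ is $y_k$. Hence
$$\Phi^N(n+1)-\Phi^N(n)=\frac1Nf(\Phi^N(n))+D_n+O(N^{-2}),\tag{7}$$
where the $D_n$ are martingale differences.

Only attempting stations move, and their number has second moment at most $q_0+q_0^2$. Thus $\mathbb E|D_n|^2=O(N^{-2})$.

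**Part 1.** Let $\psi_t$ be the flow of (1), and let $\|\cdot\|_2$ denote the $L^2$ norm. The sequence $\psi_{n/N}(\Phi^N(0))$ satisfies (7) without $D_n$. Fix an integer $T$. By orthogonality of the $D_n$ and the discrete Grönwall inequality,
$$\big\|\Phi^N(NT)-\psi_T(\Phi^N(0))\big\|_2\le C_T/\sqrt N .$$
Choose $T$ so that $Ce^{-\eta T}\le1/2$ in Theorem 1. In stationarity,
$$\|\Phi^N-\phi^*\|_2\le\tfrac12\|\Phi^N-\phi^*\|_2+C_T/\sqrt N ,$$
which proves Part 1.

**The bias.** Let $J$ be the Jacobian of $f$ at $\phi^*$, restricted to vectors of zero sum. The point $\phi^*$ lies in the relative interior of the simplex. Theorem 1 therefore implies $|e^{tJ}|\le Ce^{-\eta t}$, so $J$ is invertible.

Taking stationary expectations in (7) gives $\mathbb Ef(\Phi^N)=O(1/N)$. By Taylor's formula and Part 1,
$$J(\mathbb E\Phi^N-\phi^*)=O(1/N),$$
and hence $\mathbb E\Phi^N=\phi^*+O(1/N)$. A second Taylor expansion gives, for every $C^2$ function $G$,
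$$\mathbb EG(\Phi^N)=G(\phi^*)+O(1/N).\tag{8}$$

**Parts 2 and 3.** By exchangeability, the probability in Part 2 equals $\mathbb E\prod_i\Phi^N_{k_i}+O(r^2/N)$. We apply (8) to this product.

Given the configuration, a slot is idle with probability $e^{-x}+O(1/N)$ and successful with probability $xe^{-x}+O(1/N)$. The mean number of attempts is $x$. Applying (8) to these three functions proves Part 3. ∎

## Appendix G: Proof of Theorem 4

**The equilibrium.** Set $\phi_k^*=g^k/K$ for $k<K$, and $\phi_K^*=g^K$. These numbers sum to one, and $y_k^*=(q/K)g^k$ for all $k\le K$. Hence
$$x^*=q(1-g^{K+1})=\ln K,\qquad \gamma^*=g .$$
Thus $\phi^*$ is an equilibrium, and it is the only one by Lemma 2. Write $S=\sum_{k<K}y_k^*=q(1-g^K)$.

**The eigenvalue equation.** We seek an eigenvalue $qz/K$ with $\operatorname{Re}z>0$ and an eigenvector $\delta\phi$ of zero sum. Put $u_k=q\,\delta\phi_k$ for $k<K$, and normalize by $\sum_{k<K}u_k=1$. Then
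$$\delta\phi_K=-\frac1q,\qquad \delta y_K=-\frac1K,\qquad \delta x=g,\qquad \delta\gamma=\frac gK .$$

The inflow into stage $0$ is $(1-\gamma)(x-y_K)+y_K$. Its variation is
$$A_0=\frac1K-S\,\delta\gamma-\frac1K=-S\,\delta\gamma .$$
For $1\le k\le K$, the variation of the inflow into stage $k$ is
$$A_k=gu_{k-1}+y_{k-1}^*\,\delta\gamma .$$
With $\beta=(1+z/K)^{-1}$, the linearized equations are
$$u_k=\beta A_k\quad(k<K),\qquad \frac{z+1}K+A_K=0.\tag{9}$$
Solving the recursion gives
$$A_K=\delta\gamma\Big[\frac qKg^{K-1}\sum_{j=0}^{K-1}\beta^j-S(g\beta)^K\Big].$$
The last equation of (9) is therefore equivalent to $\chi_K(z)=0$, where
$$\chi_K(z)=\frac{z+1}{qg^K}+\frac1K\sum_{j=0}^{K-1}\beta^j-g(1-g^K)\beta^K .$$

Conversely, let $z$ be a zero of $\chi_K$ with positive real part. Set $\delta\gamma=g/K$ and define the $u_k$ by the recursion. Summing the equations $(1+z/K)u_k=A_k$ over $k<K$ gives
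$$\frac{z+1}K\sum_{k<K}u_k=-A_K=\frac{z+1}K .$$
The normalization thus holds, and $qz/K$ is an eigenvalue.

**An unstable root.** As $K\to\infty$, we have $qg^K\to\infty$. Locally uniformly on $\{\operatorname{Re}z>0\}$,
$$\chi_K(z)\longrightarrow\frac{1-e^{-z}}z-\alpha e^{-z}=\frac{e^{-z}}z\big(e^z-1-\alpha z\big),\qquad \alpha=1-e^{-1}.$$

The entire function $e^z-1-\alpha z$ has infinitely many zeros. Otherwise, Hadamard's factorization would express it as $P(z)e^{\lambda z}$ with $P$ a polynomial. Its growth on the positive real axis would force $\operatorname{Re}\lambda=1$, while its growth on the negative real axis would force $\operatorname{Re}\lambda=0$.

Every zero with $\operatorname{Re}z\le0$ satisfies $|1+\alpha z|\le1$, so there are only finitely many of those. Some zero therefore has positive real part. By Hurwitz's theorem, $\chi_K$ has a zero with positive real part for all large $K$.

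**Non-convergence.** By the center-stable manifold theorem [12, Theorem III.7], there is a neighborhood of $\phi^*$ with the following property. All points whose forward orbits under $\psi_1$ stay in it lie on a $C^1$ submanifold of positive codimension.

Every initial state attracted to $\phi^*$ belongs to the preimage of this submanifold under $\psi_n$ for some integer $n$. Each $\psi_n$ is a diffeomorphism onto its image, so these initial states form a null set. Finally, the limit of any convergent trajectory is an equilibrium, and hence equals $\phi^*$. Almost every trajectory therefore has no limit. ∎
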